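\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Large values with prescribed argument: a short proof]{A short proof of Peyrot's theorem on large values of Hecke-Maass $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peyrot's theorem that the $L$-function of a Hecke-Maass cusp form takes large values of any given argument on the critical line. The resonance method supplies one large value slightly to the right of the line. Schwarz's lemma and the open mapping theorem convert it into a large value on the line with the required argument.
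\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Setup}

Soundararajan's resonance method \cite{Sound} produces large values of $|\zeta(\frac12+it)|$. Kalpokas, Korolev and Steuding \cite{KKS} showed that the argument of such values can be prescribed modulo $\pi$, and Hough \cite{Hough} prescribed it modulo $2\pi$. Peyrot \cite{Peyrot} carried Hough's result over to Maass forms, and our purpose is to give a simpler proof of his theorem.

Let $f$ be a Hecke-Maass cusp form for $\mathrm{SL}_2(\Z)$, of either parity. Its normalized Hecke eigenvalues $\lambda_f(n)$ are real and multiplicative, and its $L$-function is the analytic continuation of
\[
L(f,s)=\sum_{n\geq1}\frac{\lambda_f(n)}{n^s}.
\]

\begin{thm}[Peyrot]\label{main}
Fix $\eta<1$. If $T$ is large enough, then for every $\theta\in\R/\Z$ there is a $t\in[\frac T2,2T]$ with
\[
\frac1{2\pi}\arg L\left(f,\tfrac12+it\right)\equiv\theta \bmod \Z
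\quad\text{and}\quad
\log\left|L\left(f,\tfrac12+it\right)\right|\geq(\eta+o(1))\sqrt{\frac{\log T}{\log\log T}}.
\]
\end{thm}

The proofs in \cite{Hough} and \cite{Peyrot} compare a signed and an unsigned moment over the discrete set where the argument is correct modulo $\pi$. The bounds for these moments differ only by a factor $(\log T)^{1/4}$, so both must be obtained with great precision. In \cite{Peyrot} this calls for a resonator modified by fractional divisor functions, repeated use of the Selberg-Delange method, the approximate functional equation and estimates for oscillatory integrals.

We use none of these tools, and no discrete moments. Instead we show, by elementary function theory, that a single large value of $L(f,s)$ forces large values of \emph{every} argument nearby on the critical line. We are not aware of an earlier use of this observation in the present problem. It leaves only the task of finding one large value, which the resonance method does in its most basic form.

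The only further facts needed about $f$ are the standard ones listed at the start of Section \ref{sec:prelim}. The degree of the $L$-function plays no role, and the proof applies unchanged to holomorphic Hecke cusp forms for $\mathrm{SL}_2(\Z)$.

\subsection{Outline of proof}

The argument and the size are treated in two independent propositions.

\begin{prop}\label{prop:ray}
There is a constant $C>0$, depending only on $f$, with the following property. Let $t_0\geq3$ and $0<\delta\leq1$, and suppose that
\[
V:=\frac{\delta^2}{10}\left|L\left(f,\tfrac12+\delta+it_0\right)\right|>C.
\]
Then for every $\theta\in\R/\Z$ there is a real $t$ with $|t-t_0|\leq\log t_0$ and
\[
e^{-2\pi i\theta}L\left(f,\tfrac12+it\right)\in[V,\infty).
\]
\end{prop}

The idea is that a holomorphic function which omits a ray cannot grow quickly, so a large value forces a value on the ray. The outermost value on the ray is then taken on the boundary of the domain. A Gaussian factor, which is positive on the critical line, rules out the rest of the boundary.

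\begin{prop}\label{prop:large}
Fix $0<\eta<1$. For large $T$ there is a $t_0\in[\frac{3T}4,\frac{5T}4]$ with
\[
\log\left|L\left(f,\frac12+\frac1{\log T}+it_0\right)\right|\geq(\eta+o(1))\sqrt{\frac{\log T}{\log\log T}}.
\]
\end{prop}

We prove this in full, but the method is known. The resonator is essentially that of \cite{Sound}, twisted by $\lambda_f$ as in Aistleitner and Pa\'nkowski \cite{AP} and in \cite{Peyrot}. A fourth moment over primes stands in for the Ramanujan conjecture, as in Hossain, Mahatab and Vatwani \cite{HMV}. Since we can afford to lose a constant factor, Markov's inequality replaces the Rankin trick used in those papers.

\begin{proof}[Deduction of Theorem \ref{main}]
We may assume $\eta>0$. Take $t_0$ from Proposition \ref{prop:large} and put $\delta=1/\log T$. The quantity $V$ of Proposition \ref{prop:ray} satisfies
\[
\log V\geq(\eta+o(1))\sqrt{\frac{\log T}{\log\log T}}-2\log\log T-\log10,
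\]
and the last two terms are absorbed by the $o(1)$. In particular $V>C$ for large $T$. For each $\theta$, Proposition \ref{prop:ray} gives a $t$ at which $L(f,\frac12+it)$ has argument $2\pi\theta$ and modulus at least $V$. Since $|t-t_0|\leq\log t_0$, we have $t\in[\frac T2,2T]$.
\end{proof}

\subsection{Notations}

The letter $p$ denotes a prime. Constants implied by $O$, $\ll$ and $\gg$ may depend on $f$ and $\eta$, but never on $\theta$. The same holds for the rate of convergence in $o(1)$ and $\sim$.

\section{Preliminary lemmas}\label{sec:prelim}

The series for $L(f,s)$ converges absolutely when $\Re s>1$. Its continuation is entire, and for some constant $B>0$,
\begin{equation}\label{growth}
L(f,s)\ll(1+|\Im s|)^B\qquad(\Re s\geq\tfrac12);
\end{equation}
see \cite[Chapter 5]{IK}. We also have, as $x\to\infty$,
\begin{equation}\label{primes}
\sum_{p\leq x}\lambda_f(p)^2\log p\sim x,
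\qquad\qquad
\sum_{p\leq x}\lambda_f(p)^4\ll x.
\end{equation}
Both estimates come from the prime number theorem for Rankin-Selberg $L$-functions \cite{WY}: if $\pi$ is a self-dual unitary cuspidal representation of $\mathrm{GL}_m$ over $\Q$ with $m\leq4$, then $\sum_{p\leq x}|\lambda_\pi(p)|^2\log p\sim x$. For the first, apply it to $f$. For the second, apply it to $\mathrm{sym}^2f$, which is cuspidal on $\mathrm{GL}_3$ by \cite{GJ} and has coefficient $\lambda_f(p)^2-1$ at $p$.

Our first lemma is the classical growth bound for a function with values in a slit plane.

\begin{lemma}\label{lem:slit}
Let $V>0$, and let $F$ be holomorphic in the disc $|z-1|<1$. If $|F(1)|\leq V$ and $F$ takes no value in $[V,\infty)$, then $|F(\delta)|\leq9V/\delta^2$ for $0<\delta\leq1$.
\end{lemma}

\begin{proof}
Since $V-F$ omits $(-\infty,0]$, its principal square root $G$ is holomorphic and has positive real part. Put $a=G(1)$, so that $|a|^2\leq2V$. The function $(G-a)/(G+\bar a)$ has modulus less than $1$ and vanishes at the centre of the disc. Schwarz's lemma gives
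\[
|G(\delta)-a|\leq(1-\delta)\,|G(\delta)+\bar a|,
\]
whence $\delta|G(\delta)|\leq2|a|$. Therefore $|F(\delta)|\leq V+|G(\delta)|^2\leq V+8V/\delta^2$.
\end{proof}

The second lemma is the usual orthogonality relation. For large $T$ set
\begin{equation}\label{params}
X=\log T,\qquad \sigma=\frac12+\frac1X,\qquad H=\frac TX,\qquad N=\frac T{X^3},\qquad
w(t)=\frac{e^{-(t-T)^2/H^2}}{\sqrt\pi H}.
\end{equation}

\begin{lemma}\label{lem:orth}
For positive integers $m,n\leq N$,
\begin{align*}
\int_\R\left(\frac nm\right)^{it}w(t)\dd t&=\mathbf 1_{m=n}+O(T^{-2}),\\
\int_\R L(f,\sigma+it)\left(\frac nm\right)^{it}w(t)\dd t&=\mathbf 1_{m\mid n}\,\frac{\lambda_f(n/m)}{(n/m)^\sigma}+O(T^{-2}).
\end{align*}
\end{lemma}

\begin{proof}
For an integer $k\geq1$, put $\xi=|\log(km/n)|$ and
\[
J_k=\int_\R\left(\frac n{km}\right)^{it}w(t)\dd t=\left(\frac n{km}\right)^{iT}e^{-H^2\xi^2/4}.
\]
The first integral of the lemma is $J_1$. The second is $\sum_k\lambda_f(k)k^{-\sigma}J_k$. To see this, use \eqref{growth} to move the path to $\Im t=-1$, integrate the absolutely convergent Dirichlet series term by term, and move each path back.

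If $km=n$, then $J_k=1$. Otherwise $\xi\geq\log(1+1/n)\geq1/(2N)$, so $H\xi\geq X^2/2$. Then $H^2\xi^2/8$ is at least $X^4/32$ and also at least $\xi$, and hence
\[
|J_k|\leq e^{-X^4/32}e^{-\xi}\leq e^{-X^4/32}\,\frac Nk\ll\frac1{kT^2}.
\]
This suffices, because $\sum_k|\lambda_f(k)|k^{-3/2}$ converges.
\end{proof}

\section{Prescribing the argument}

\begin{proof}[Proof of Proposition \ref{prop:ray}]
Consider the entire function
\[
F(z)=e^{-2\pi i\theta}L\left(f,\tfrac12+it_0+z\right)e^{z^2}
\]
on the rectangle $Q=\{z:0\leq\Re z\leq2,\ |\Im z|\leq\log t_0\}$, which contains the disc $|z-1|<1$. At $z=1$ and on the right side of $Q$ we have $F\ll1$, by absolute convergence. On the two horizontal sides, \eqref{growth} gives $F\ll t_0^Be^{-(\log t_0)^2}\ll1$. We choose $C$, depending only on $f$, so that $|F|\leq C$ at $z=1$ and on these three sides.

Now suppose $V>C$. Then $|F(1)|<V$, while $|F(\delta)|\geq10V/\delta^2$. So $F$ is not constant, and by Lemma \ref{lem:slit} the compact set $F(Q)\cap[V,\infty)$ is not empty. Let $v=F(z_1)$, with $z_1\in Q$, be its largest element.

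If $z_1$ were an interior point of $Q$, the open mapping theorem would give real values larger than $v$ in $F(Q)$. Thus $z_1$ is on the boundary, and since $v>C$ it is on the left side. Writing $z_1=iy$ with $|y|\leq\log t_0$, we obtain
\[
e^{-2\pi i\theta}L\left(f,\tfrac12+i(t_0+y)\right)=ve^{y^2}\in[V,\infty).\qedhere
\]
\end{proof}

\section{The weighted first moment}

It remains to prove Proposition \ref{prop:large}. We keep the notation \eqref{params}.

\subsection{The resonator}

Let $A=\eta\sqrt{X\log X}$, and let $\mathcal P$ be the set of primes $p$ with $X<p\leq e^{\sqrt X}$. Let $r$ be the multiplicative function supported on squarefree products of primes of $\mathcal P$, with
\[
r(p)=\frac{A\,\lambda_f(p)}{p^\sigma\log p}\qquad(p\in\mathcal P).
\]
Put
\[
R(t)=\sum_{n\leq N}r(n)n^{it},\qquad D=\sum_{n\leq N}r(n)^2,\qquad
h(n)=r(n)\sum_{km=n}r(m)\frac{\lambda_f(k)}{k^\sigma}.
\]
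By Cauchy-Schwarz, $(\sum_{n\leq N}|r(n)|)^2\leq ND$. Expanding $|R(t)|^2$ and applying Lemma \ref{lem:orth}, we therefore get
\[
\int_\R|R(t)|^2w(t)\dd t\leq2D,\qquad
\int_\R L(f,\sigma+it)|R(t)|^2w(t)\dd t=\sum_{n\leq N}h(n)+O(D).
\]
By \eqref{growth}, the part of the second integral with $|t-T|>T/4$ is
\[
\ll NDT^B\int_{X/4}^\infty u^Be^{-u^2}\dd u\ll D.
\]
Consequently
\begin{equation}\label{ratio}
\max_{|t-T|\leq T/4}|L(f,\sigma+it)|\geq\frac1{2D}\sum_{n\leq N}h(n)-O(1).
\end{equation}

\subsection{The $n$-sum}

The function $h$ is multiplicative, and is also supported on squarefree products of primes of $\mathcal P$. For $p\in\mathcal P$,
\[
h(p)=r(p)^2+b(p),\qquad\text{where}\quad
b(p)=\frac{A\,\lambda_f(p)^2}{p^{2\sigma}\log p}=r(p)^2\,\frac{\log p}A.
\]
In particular $h\geq0$. Since $\log p\leq\sqrt X$, we have $p^{2\sigma}=(1+o(1))p$ and $h(p)=(1+o(1))r(p)^2$, uniformly on $\mathcal P$. Partial summation from the first estimate in \eqref{primes} gives
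\begin{equation}\label{bsum}
\sum_{p\in\mathcal P}b(p)\sim A\int_X^{e^{\sqrt X}}\frac{\mathrm dx}{x(\log x)^2}\sim\frac A{\log X},
\end{equation}
and so
\[
\sum_{p\in\mathcal P}h(p)\log p\sim A\sum_{p\in\mathcal P}b(p)\sim\eta^2X\sim\eta^2\log N.
\]
Write $P=\sum_{n\geq1}h(n)=\prod_{p\in\mathcal P}(1+h(p))$. By Markov's inequality,
\[
\sum_{n>N}h(n)\leq\sum_{n\geq1}h(n)\frac{\log n}{\log N}
=\frac P{\log N}\sum_{p\in\mathcal P}\frac{h(p)\log p}{1+h(p)}\leq(\eta^2+o(1))P.
\]
As $\eta<1$, it follows that $\sum_{n\leq N}h(n)\gg P$. Also $D\leq\prod_{p\in\mathcal P}(1+r(p)^2)$, and thus
\begin{equation}\label{product}
\frac1D\sum_{n\leq N}h(n)\gg\prod_{p\in\mathcal P}\frac{1+h(p)}{1+r(p)^2}.
\end{equation}

\subsection{The $p$-sum}

The inequality $\log y\geq1-1/y$ gives
\[
\log\frac{1+h(p)}{1+r(p)^2}\geq\frac{b(p)}{1+h(p)}\geq b(p)-b(p)h(p).
\]
By the second estimate in \eqref{primes},
\[
\sum_{p\in\mathcal P}b(p)h(p)\ll\frac{A^3}{(\log X)^3}\sum_{p>X}\frac{\lambda_f(p)^4}{p^2}
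\ll\frac{A^3}{X(\log X)^3}\ll\frac A{(\log X)^2}.
\]
Together with \eqref{bsum}, this shows that the logarithm of the product in \eqref{product} is at least
\[
(1+o(1))\frac A{\log X}=(\eta+o(1))\sqrt{\frac{\log T}{\log\log T}}.
\]
Inserting this in \eqref{ratio} proves Proposition \ref{prop:large}, and with it Theorem \ref{main}.\qed

\begin{thebibliography}{9}

\bibitem{AP}
C. Aistleitner and \L. Pa\'nkowski, \emph{Large values of $L$-functions from the Selberg class}, J. Math. Anal. Appl. \textbf{446} (2017), 345--364.

\bibitem{GJ}
S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{HMV}
A. M. Hossain, K. Mahatab and A. Vatwani, \emph{Large values of Hardy's function from the Selberg class}, preprint (2026), arXiv:2610.36885.

\bibitem{Hough}
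B. Hough, \emph{The angle of large values of $L$-functions}, J. Number Theory \textbf{167} (2016), 353--393.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{KKS}
J. Kalpokas, M. A. Korolev and J. Steuding, \emph{Negative values of the Riemann zeta function on the critical line}, Mathematika \textbf{59} (2013), 443--462.

\bibitem{Peyrot}
A. Peyrot, \emph{Large values of Hecke-Maass $L$-functions with prescribed argument}, Int. J. Number Theory \textbf{16} (2020), 173--206.

\bibitem{Sound}
K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem{WY}
J. Wu and Y. Ye, \emph{Hypothesis H and the prime number theorem for automorphic representations}, Funct. Approx. Comment. Math. \textbf{37} (2007), 461--471.

\end{thebibliography}

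\end{document}
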